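\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}

\title[The criterion for finite Weil--Petersson distance]
{A short proof of the Hodge theoretic criterion for finite Weil--Petersson
distance over a higher dimensional base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Lee's theorem that Wang's criterion for finite
Weil--Petersson distance holds outside a set of codimension $\geq 2$. The tools
are the nilpotent orbit theorem and the Schwarz lemma. No mixed Hodge structure
appears, and the metric tensor is never expanded.

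We also show that, once limiting mixed Hodge structures are allowed, the same
lemmas give Monnee's extension to all boundary points without the
several-variable $SL_2$-orbit theorem.
\end{abstract}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Motivations}
Let $\mathfrak X/S$ be a polarized degeneration of Calabi--Yau $n$-folds, smooth
over the complement $S^\circ$ of a simple normal crossing divisor
$\bigcup_jE_j$. The Weil--Petersson metric on $S^\circ$ can be incomplete. A
boundary point $s$ is at \emph{finite distance} if some piecewise $C^1$ curve in
$S^\circ$ tending to $s$ has finite length, and at \emph{infinite distance}
otherwise. Write $N_j$ for the logarithm of the unipotent part of the monodromy
around $E_j$, and $F_\infty(s)$ for the limiting Hodge filtration. Wang
\cite{W} proved the following statement over a disc (see also \cite{H}), and
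conjectured it in general \cite[Conjecture 0.1]{L}.

\begin{conj}[Wang]\label{conj}
A boundary point $s$ is at finite distance exactly when $N_jF^n_\infty(s)=0$ for
every $E_j$ through $s$.
\end{conj}

Lee \cite{L} established this away from the intersections of the $E_j$. His
proof controls the leading coefficient of the potential through the variation of
mixed Hodge structures on the divisor, expands the entries of the metric tensor,
and absorbs the off-diagonal ones. Recently Monnee \cite{M} proved the whole
conjecture. He extracts a flat vector from the limiting mixed Hodge structure,
locates it in the weight filtrations, and applies the Hodge norm estimates which
Cattani, Kaplan and Schmid \cite{CKS} derived from their $SL_2$-orbit theorem.
Even on a single divisor, this needs the limiting mixed Hodge structure and the
norm estimates. The purpose of this note is to show that Lee's theorem needs
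neither.

\subsection{Statements of the main results}
Put $E_j^\circ=E_j-\bigcup_{l\neq j}E_l$. Following \cite{L}, call $E_j$ an
\emph{infinite divisor} if $N_jF^n_\infty\neq0$ at some point of $E_j^\circ$. We
give a new proof of \cite[Theorem 0.2]{L}:

\begin{thm}[= {\bf Theorem \ref{finite}} + {\bf Theorem \ref{infinite}}]
\label{main}
A boundary point $s$ with $N_jF^n_\infty(s)=0$ for every $E_j$ through $s$ is at
finite distance. If $E_j$ is an infinite divisor, every point of $E_j^\circ$ is
at infinite distance. In particular, {\bf Conjecture \ref{conj}} holds outside a
set of codimension $\geq2$.
\end{thm}

The idea is to follow one function along the curve. With $h$ the flat Hermitian
form and $\Omega$ the holomorphic volume form, it is
\[
\mu_N=\frac{h(N\Omega,\Omega)}{h(\Omega,\Omega)}.
\]
Near an infinite divisor $\{t_1=0\}$ it has size $1/y$, where
$y=-\frac1{2\pi}\log|t_1|$. Its derivative with respect to arc length is at most
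$2\|N\|$, which is $O(1/y)$ by the Schwarz lemma. So $\log|\mu_N|$ is Lipschitz
and tends to $-\infty$.

The proof of {\bf Theorem \ref{main}} ends with {\bf Section 2}. In
{\bf Section 3} we replace $N$ by an operator of rank one and recover
\cite[Theorem 1.1]{M}:

\begin{thm}[= {\bf Theorem \ref{finite}} + {\bf Theorem \ref{corner}}]
{\bf Conjecture \ref{conj}} holds at every boundary point.
\end{thm}

\begin{remark}
The proofs apply to any polarized real variation of Hodge structures of weight
$n$ with $F^0=V$, $\dim F^n=1$ and quasi-unipotent local monodromy. The metric
may be only semi-positive. This includes the K\"ahler degenerations with
$h^{n,0}=1$ allowed in \cite{L}.
\end{remark}

\subsection{Acknowledgement of sources}
The polynomial $p$ below and the argument for {\bf Theorem \ref{finite}} go back
to Wang \cite{W}. Bounding length by the variation of a scalar function is the
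strategy of \cite{M}; it was applied earlier to the K\"ahler potential, for
instance in \cite[\S3.2]{CGV}. The function $\mu_N$ is, up to a constant, the
usual moment map of $N$, and {\bf Lemma \ref{lip}} is an indefinite analogue of
the Mandelstam--Tamm inequality of quantum mechanics. {\bf Lemma \ref{norm}} is
well known, and we include a direct proof. The vector $v$ of {\bf Section 3} is
the conjugate of Monnee's auxiliary charge, and using the same vector in every
sector is his idea. What we add is the use of $\mu_N$ in {\bf Section 2} and the
way $\|v\|$ is bounded in {\bf Section 3}.

\section{Preliminaries}
We set up notation and state the two classical theorems used in {\bf Section 2}.
The letter $C$ denotes positive constants which may change from line to line.

\subsection{Hodge structures and Hodge norms}
Let $V$ be the primitive $n$-th cohomology of a reference fiber, $Q$ its
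polarization, and $D\subset\check D$ the period domain in its compact dual. The
group $G=\operatorname{Aut}(V_{\mathbb R},Q)$ acts transitively on $D$. Fix a
$G$-invariant Riemannian metric on $D$, with distance function $\dist$.

Put $h(u,v)=i^nQ(u,\bar v)$. For $F\in D$ the Hodge decomposition is orthogonal
for this Hermitian form, and $(-1)^qh$ is positive definite on $H^{n-q,q}$. The
orthogonal sum of these positive forms is the \emph{Hodge inner product}
$(\cdot,\cdot)_F$. We write $\|\cdot\|_F$ for its norm and for the operator norm
on $\End V$. Then
\[
|h(u,v)|\leq\|u\|_F\|v\|_F,\qquad (gu,gv)_{gF}=(u,v)_F\quad(g\in G).
\]
For $T\in\End V$ and a generator $\Omega$ of the line $F^n$, define
\[
\mu_T(F)=\frac{h(T\Omega,\Omega)}{h(\Omega,\Omega)}.
\]
This is linear in $T$, independent of $\Omega$, and satisfies
$|\mu_T(F)|\leq\|T\|_F$.

\subsection{The Schwarz lemma and nilpotent orbits}
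Choose coordinates $t=(t_1,\dots,t_k,w)\in\Delta^k\times\Delta^{r-k}$ centered
at $s$, in which the boundary consists of the divisors $E_j=\{t_j=0\}$,
$j\leq k$. A substitution $t_j\mapsto t_j^m$ makes the monodromies unipotent. It
multiplies $N_j$ by $m$, and curves lift with the same length, so we assume it
has been made. The $N_j$ are real, nilpotent and commuting, and
$h(N_ju,v)=-h(u,N_jv)$.

Write $t_j=e^{2\pi iz_j}$, $z_j=x_j+iy_j$ and $z\cdot N=\sum z_jN_j$. Let
$\Phi:\mathbb H^k\times\Delta^{r-k}\to D$ be the lifted period map. It is
holomorphic and \emph{horizontal}, that is, it satisfies Griffiths
transversality. All estimates as $t\to0$ will be uniform in the $x_j$.

\smallskip
\noindent{\bf (A) Schwarz lemma} \cite[Corollary 3.17]{S}.
\emph{Horizontal holomorphic maps from a disc or a half-plane to $D$ are
Lipschitz for the Poincar\'e metric, with a constant independent of the map.}

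\smallskip
\noindent{\bf (B) Nilpotent orbit theorem} \cite[Theorems 4.9 and 4.12]{S},
\cite[Theorem 1.15]{CKS}.
\emph{The map $e^{-z\cdot N}\Phi(z,w)$ is a function of $t$ and extends
holomorphically to $\Delta^r\to\check D$. Let $F_\infty=F_\infty(s)$ be its
value at $0$. The map $\theta(z)=e^{z\cdot N}F_\infty$ is horizontal, lies in
$D$ when all $y_j$ exceed some constant $c$, and satisfies
$\dist(\Phi(z,0),\theta(z))\to0$ as $\min_jy_j\to\infty$.}

\smallskip
For {\bf Theorem \ref{main}}, the last assertion is needed only when $k=1$.

Fix a generator $a$ of $F^n_\infty$, and put
\begin{equation}\label{p}
\Omega_0(z)=e^{z\cdot N}a,\qquad
p(y)=h(\Omega_0,\Omega_0)=h(e^{2iy\cdot N}a,a).
\end{equation}
Thus $p$ is a polynomial, and $p(y)=\|\Omega_0\|_{\theta(z)}^2>0$ when all
$y_j>c$.

\subsection{The Weil--Petersson metric}
Up to a constant factor, the metric has potential $-\log h(\Omega,\Omega)$,
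where $\Omega$ is a holomorphic generator of the line $\Phi^n$ \cite{T}. Let a
dot denote differentiation along a curve $\gamma$. By transversality,
$\dot\Omega=\lambda\Omega+\eta$ with $\lambda\in\mathbb C$ and
$\eta\in H^{n-1,1}$. The speed of $\gamma$ is therefore given by
\begin{equation}\label{speed}
|\dot\gamma|^2
=\frac{|h(\dot\Omega,\Omega)|^2-h(\dot\Omega,\dot\Omega)\,h(\Omega,\Omega)}
{h(\Omega,\Omega)^2}
=\frac{\|\eta\|_\Phi^2}{\|\Omega\|_\Phi^2}.
\end{equation}

\section{The Criterion along Boundary Divisors}

\subsection{Points at finite distance}
One direction only requires a single curve.

\begin{thm}\label{finite}
If $N_ja=0$ for $j=1,\dots,k$, then $s$ is at finite distance.
\end{thm}

\begin{proof}
By {\bf (B)} we may take $\Omega=e^{z\cdot N}a(t)$ with $a(t)$ holomorphic near
$0$ and $a(0)=a$. The hypothesis gives $\Omega=a+e^{z\cdot N}(a(t)-a)$ and
$h(a,a)=p>0$. Consider the ray $z_1=\dots=z_k=i\tau$, $w=0$. There
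$e^{z\cdot N}$ is polynomial in $\tau$ and $t_j=e^{-2\pi\tau}$, so $\Omega-a$
and $\dot\Omega$ are $O(e^{-\tau})$ in a fixed basis of $V$. By the first
formula in \eqref{speed} the speed is $O(e^{-\tau})$, which is integrable.
\end{proof}

\subsection{Points at infinite distance}
We now prove the converse along a divisor.

\begin{thm}\label{infinite}
If $E_1$ is an infinite divisor, then every $s\in E_1^\circ$ satisfies
$N_1F^n_\infty(s)\neq0$ and is at infinite distance.
\end{thm}

The following three lemmas hold for any $k$.

\begin{lem}\label{lip}
For $T\in\End V$, along any $C^1$ curve $\gamma(\tau)$ in
$\mathbb H^k\times\Delta^{r-k}$,
\[
\Big|\frac{d}{d\tau}\mu_T(\Phi)\Big|\leq2\,\|T\|_\Phi\,|\dot\gamma|.
\]
\end{lem}

\begin{proof}
Insert $\dot\Omega=\lambda\Omega+\eta$ in the quotient rule. The terms in
$\lambda$ cancel and $h(\eta,\Omega)=0$, so the derivative is
$\big(h(T\eta,\Omega)+h(T\Omega,\eta)\big)/\|\Omega\|_\Phi^2$. Now apply
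\eqref{speed}.
\end{proof}

\begin{lem}\label{norm}
$\|N_j\|_{\theta(z)}=O(1/y_j)$ as $t\to0$.
\end{lem}

\begin{proof}
By {\bf (A)} on the half-plane $y_j>c$, the curve $x\mapsto e^{xN_j}\theta(z)$,
$x\in\mathbb R$, has speed $O(1/y_j)$ in $D$. Along it the Hodge inner product
is $(e^{-xN_j}u,e^{-xN_j}v)_\theta$, whose derivative at $x=0$ is
$-((N_j+N_j^*)u,v)_\theta$. The map $F\mapsto(\cdot,\cdot)_F$ is smooth and
$G$-equivariant on the homogeneous space $D$, so its differential, measured in
Hodge norms, is bounded. Hence $\|N_j+N_j^*\|_\theta=O(1/y_j)$. Finally
$\tr N_j^2=0$ by nilpotency, so
\[
2\|N_j\|_\theta^2\leq2\tr(N_jN_j^*)=\tr\big((N_j+N_j^*)^2\big)=O(1/y_j^2).
\qedhere
\]
\end{proof}

\begin{lem}\label{compare}
For $T\in\End V$, as $t\to0$,
\[
\|T\|_{\Phi(z,w)}=(1+o(1))\|T\|_{\theta(z)},\qquad
\mu_T(\Phi(z,w))=\mu_T(\theta(z))+o\big(\|T\|_{\theta(z)}\big).
\]
\end{lem}

\begin{proof}
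By {\bf (A)} on the disc through $0$ and $w$, we have
$\dist(\Phi(z,w),\Phi(z,0))=O(|w|)$. So $\dist(\Phi(z,w),\theta(z))\to0$ by
{\bf (B)}. By homogeneity we can then write $\Phi=g\theta$ with $g\in G$ and
$\|g-1\|_\theta\to0$. The operator $T'=g^{-1}Tg$ satisfies
$\|T\|_\Phi=\|T'\|_\theta$, $\mu_T(\Phi)=\mu_{T'}(\theta)$ and
$\|T'-T\|_\theta=o(\|T\|_\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Let $s\in E_1^\circ$, so that $k=1$. Write $N=N_1$, $y=y_1$ and $d(s)=\deg p$.
Differentiating \eqref{p} gives
\[
p'=2i\,h(N\Omega_0,\Omega_0),\qquad p''=4\,h(N\Omega_0,N\Omega_0).
\]
We claim that $d(s)=0$ if and only if $Na=0$. If $Na=0$, then $p$ is constant.
Conversely, let $p$ be constant. The vector $N\Omega_0=\partial_z\Omega_0$ lies
in $H^{n,0}\oplus H^{n-1,1}$ at $\theta(z)$, by horizontality. Since $p'=0$ it
lies in $H^{n-1,1}$, where $h$ is definite. Since $p''=0$ it vanishes, and so
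$Na=0$.

Next, $2i\mu_N(\theta)=p'/p$. Therefore {\bf Lemmas \ref{norm}} and
{\bf \ref{compare}} give
\begin{equation}\label{key}
2iy\,\mu_N(\Phi)\to d(s),\qquad y\,\|N\|_\Phi=O(1)\qquad\text{as }t\to0.
\end{equation}
The same holds at the nearby points of $E_1^\circ$, with the same $y$ and $N$.
Thus $d$ is the boundary value of the single function $2iy\mu_N(\Phi)$, and hence
is continuous. It is integer valued and $E_1^\circ$ is connected, so it is
constant. As $E_1$ is an infinite divisor, the claim shows that $d(s)\geq1$ and
$Na\neq0$ for every $s\in E_1^\circ$.

Now \eqref{key} shows that $0<\|N\|_\Phi\leq C|\mu_N(\Phi)|$ near $s$, and that
$\mu_N(\Phi)\to0$. Take any curve tending to $s$, and lift a sufficiently late
tail $\gamma$ of it to $\mathbb H\times\Delta^{r-1}$. By {\bf Lemma \ref{lip}},
\[
\Big|\frac{d}{d\tau}\log|\mu_N(\Phi)|\Big|\leq2C\,|\dot\gamma|.
\]
Since $\log|\mu_N(\Phi)|\to-\infty$, the length of $\gamma$ is infinite.
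\end{proof}

This completes the proof of {\bf Theorem \ref{main}}.

\begin{remark}
No error term is integrated against $|dx_1|$ or $|dw|$. The curve may wind around
$E_1$ arbitrarily fast, and its projection to $E_1$ need not be rectifiable.
\end{remark}

\section{Intersections of Boundary Divisors}
For general $k$ we apply the same three lemmas to a different operator.

\begin{thm}[Monnee]\label{corner}
If $N_ja\neq0$ for some $j\leq k$, then $s$ is at infinite distance.
\end{thm}

\subsection{The dominant monomial}
Here we do use mixed Hodge theory. For $0\leq j\leq k$ let $M_j=N_1+\dots+N_j$,
and let $W^j$ be its weight filtration centered at $n$. Put
\[
g_j=\exp\Big(i(c+1)\sum_{l>j}N_l\Big),\qquad F_j=g_jF_\infty,\qquad a_j=g_ja.
\]
Then $N_1,\dots,N_j$ and $F_j$ generate a nilpotent orbit. By
\cite[Theorem 6.16]{S} and \cite[Theorem 3.3]{CK} we have:

\smallskip
\noindent{\bf (C)} \emph{The pair $(W^j,F_j)$ is a mixed Hodge structure
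polarized by $M_j$, and $N_1,\dots,N_j$ are morphisms of type $(-1,-1)$. For
$j\geq1$, the filtration induced by $W^j$ on $\Gr^{W^{j-1}}_m$ is the weight
filtration of $N_j$ centered at $m$.}

\smallskip
Let $I_j^{\bullet,\bullet}$ be the Deligne bigrading of $(W^j,F_j)$; both indices
lie between $0$ and $n$. Since $\dim F_j^n=1$, the vector $a_j$ spans
$I_j^{n,d_j}$ for some $d_j$, with $d_0=0$. The operator $M_j^{d_j}$ maps this
line isomorphically onto $I_j^{n-d_j,0}$. As $g_j$ is invertible and commutes
with every $N_l$, we get $v_j:=M_j^{d_j}a\neq0$. Likewise, every monomial $P$ in
$N_1,\dots,N_j$ satisfies
\begin{equation}\label{mono}
Pa\in\mathbb Cv_j\ \text{ if }\deg P=d_j,\qquad Pa=0\ \text{ if }\deg P>d_j.
\end{equation}
In particular $\alpha_j:=d_j-d_{j-1}\geq0$, because $v_{j-1}\neq0$. The vector
$v:=v_k$ is killed by every $N_j$, and does not depend on the order of the
divisors. Moreover $h(a,v)\neq0$ by the polarization, since $a$ is primitive of
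type $(n,d_k)$.

\begin{lem}\label{dominant}
$N^\alpha a=N_1^{\alpha_1}\cdots N_k^{\alpha_k}a$ is a non-zero multiple of $v$.
\end{lem}

\begin{proof}
By \eqref{mono} and induction, it is enough to show that
$N_j^{\alpha_j}v_{j-1}\neq0$. Let $H=\Gr^{W^{j-1}}_{n+d_{j-1}}$. The vector
$a_{j-1}$ has a non-zero class in $H$. So does $a_j$, because the automorphism
$g_jg_{j-1}^{-1}$ commutes with $M_{j-1}$.

The steps of $W^{j-1}$ are built from kernels and images of powers of $M_{j-1}$,
so they are mixed Hodge substructures of $(W^j,F_j)$. Thus $H$ inherits a mixed
Hodge structure, in which the class of $a_j$ has type $(n,d_j)$. Its weight is
therefore exactly $(n+d_{j-1})+\alpha_j$. By {\bf (C)}, $N_j^{\alpha_j}a_j$ is
non-zero in $H$. Since $M_{j-1}^{d_{j-1}}$ maps $H$ isomorphically onto
$\Gr^{W^{j-1}}_{n-d_{j-1}}$, we conclude that
$g_jN_j^{\alpha_j}v_{j-1}=M_{j-1}^{d_{j-1}}N_j^{\alpha_j}a_j\neq0$.
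\end{proof}

\subsection{The Weil--Petersson distance}

\begin{proof}[Proof of Theorem \ref{corner}]
The hypothesis and \eqref{mono} give $|\alpha|=d_k\geq1$. Consider first the
sector $y_1\geq\dots\geq y_k\gg1$, and put $y_{k+1}=1$. If $N^\beta a\neq0$, then
$\beta_1+\dots+\beta_j\leq d_j$ for all $j$ by \eqref{mono}, so
\[
y^\beta=\prod_{j=1}^k(y_j/y_{j+1})^{\beta_1+\dots+\beta_j}\leq y^\alpha.
\]
Expanding \eqref{p}, we obtain $p\leq Cy^\alpha$. By {\bf Lemma \ref{dominant}},
$N^\alpha\Omega_0=e^{z\cdot N}N^\alpha a$ is a fixed non-zero multiple of $v$. So
{\bf Lemma \ref{norm}} gives $\|v\|_\theta^2\leq Cy^{-2\alpha}p$. Together these
two bounds yield
\begin{equation}\label{v}
p\,\|v\|_\theta^2\leq C,\qquad\|v\|_\theta\to0\qquad\text{as }t\to0.
\end{equation}
Since $v$ does not depend on the order of the divisors, \eqref{v} holds in all
$k!$ sectors.

Define $Tu=h(u,v)\,v$. Then $0<\|T\|_\theta\leq\|v\|_\theta^2\to0$. As
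$h(\Omega_0,v)=h(a,v)\neq0$, it follows from \eqref{v} that
\[
\mu_T(\theta)=|h(a,v)|^2/p\geq C^{-1}\|T\|_\theta.
\]
By {\bf Lemma \ref{compare}}, $0<\|T\|_\Phi\leq C|\mu_T(\Phi)|$ near $s$, and
$\mu_T(\Phi)\to0$. By {\bf Lemma \ref{lip}}, the derivative of
$\log|\mu_T(\Phi)|$ along the tail of any curve $\gamma$ tending to $s$ is at
most $2C|\dot\gamma|$ in absolute value. Hence $\gamma$ has infinite length.
\end{proof}

\end{document}
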